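\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}^2}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\mcg}{\Gamma(S)}
\newcommand{\mcgm}{\Gamma_m(S)}
\newcommand{\evc}{\underline{\underline{E}}}
\newcommand{\gdvc}{\operatorname{\underline{\underline{gd}}}}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{Main}{Main Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

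\title[Classifying spaces via integer matrices]{On the virtually cyclic dimension
of mapping class groups, via integer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bounds of Juan-Pineda and Trujillo-Negrete for the
virtually cyclic dimension of a mapping class group and of its congruence
subgroups. Elementary facts about integer matrices replace the Nielsen--Thurston
classification and the description of centralizers.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a compact connected orientable surface with finitely many interior points
removed and with $\chi(S)<0$. Both the boundary and the set of punctures may be
empty. Write $\mcg$ for its mapping class group, with the boundary fixed pointwise.
Fix an integer $m\geq 3$, and let $\mcgm$ be the kernel of the action of $\mcg$ on
$H_1(S;\z/m)$. For a group $G$, the least dimension of a classifying space $\evc G$
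for the family of virtually cyclic subgroups is denoted by $\gdvc G$.

For closed surfaces, Degrijse and Petrosyan \cite{DP} showed that $\gdvc\mcg$ is
finite, by means of an action on a CAT(0) space. Juan-Pineda and Trujillo-Negrete
\cite{JT} treated all $S$ and obtained the Main Theorem below. Nucinkis and Petrosyan
\cite{NP} later proved the stronger inequality $\gdvc\mcg\leq\vcd\mcg+1$, which we do
not reprove, and \cite{JLS} extends this line of work to virtually abelian subgroups.

Both \cite{JT} and \cite{NP} use the construction of L\"uck and Weiermann \cite{LW},
in which the difficulty is to bound the dimension of the Weyl groups $N_G(C)/C$ of
infinite cyclic subgroups $C$. They do so by describing these groups case by case.
This takes the Nielsen--Thurston classification, canonical reduction systems,
McCarthy's theorem on normalizers of pseudo-Anosov classes, uniqueness of roots in
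pure subgroups, and the minimal models for proper actions of Aramayona and
Mart\'inez-P\'erez.

The proof given here uses none of these results and does not distinguish between
types of mapping classes. In $\mcgm$, the Weyl group of a maximal cyclic subgroup has
cohomological dimension less than $\vcd\mcg$ as soon as that dimension is finite. So
no uniform estimate is needed, and each cyclic subgroup can be studied in its own
integral representation, of any degree. The representation need not be faithful. It
only has to be nontrivial on that subgroup.

Let $\GL_n(\z,m)$ be the kernel of $\GL_n(\z)\to\GL_n(\z/m)$. We call a group $G$
\emph{residually of level $m$} if for every $f\neq1$ in $G$ there are an integer $n$
and a homomorphism $\rho\colon G\to\GL_n(\z,m)$ with $\rho(f)\neq1$.

Section \ref{sec-classif} recalls what is needed about classifying spaces. In Section
\ref{sec-mcg}, the only part of the proof that involves surfaces, we establish:

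\begin{proposition}\label{prop-A}
The group $\mcgm$ is residually of level $m$.
\end{proposition}

Section \ref{sec-norm} studies normalizers of cyclic subgroups in any group with this
property, and in Section \ref{sec-dim} we deduce:

\begin{theorem}\label{thm-B}
If $G$ is residually of level $m\geq3$ and has finite cohomological dimension, then
$\gdvc G\leq\cd G+1$.
\end{theorem}

Together they give the main result of \cite{JT}.

\begin{Main}
Let $S$ be as above and let $m\geq3$. Then
\begin{enumerate}
\item[(1)] $\gdvc\mcgm\leq\vcd\mcg+1$;
\item[(2)] $\gdvc\mcg\leq[\mcg:\mcgm]\cdot\gdvc\mcgm
\leq[\mcg:\mcgm]\cdot(\vcd\mcg+1)$.
\end{enumerate}
The bound in $(1)$ is sharp.
\end{Main}

Several ingredients have precedents. That finiteness improves itself to a good bound
is the theme of \cite[Thm.~5.8]{LW}, which assumes that $\gdvc G$ is finite. We apply
the idea to one Weyl group at a time. Degrijse, K\"ohl and Petrosyan \cite{DKP} bound
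the dimension of Weyl groups in discrete linear groups using algebraic groups, and
Lemma \ref{lem-conj} is an elementary substitute for their argument. Proposition
\ref{prop-A} is a variant of the residual properties of the Andreadakis--Johnson
filtration studied by Bass and Lubotzky \cite{BL94}, who also used characters to
detect outer automorphisms \cite{BL83}. Fisher and Ng \cite{FN} recently applied that
filtration to the Atiyah conjecture. The modules in our proof come from the
filtration of the Goldman Lie algebra by powers of the augmentation ideal, see
Kawazumi and Kuno \cite{KK}, with a rescaled Magnus substitution. What we add is
Theorem \ref{thm-B} and a direct verification of its hypothesis.

\section{Classifying Spaces for Families}\label{sec-classif}

A model for $\evc G$ is a $G$-CW-complex $X$ such that $X^H$ is contractible for
every virtually cyclic subgroup $H$ and empty for every other subgroup. We write
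$EG$ for a contractible free $G$-CW-complex and $\gd G$ for its least possible
dimension. We use the following classical facts, see \cite[Ch.~VIII]{Brown}.
\begin{enumerate}
\item[(D1)] Neither $\cd$ nor $\gd$ increases on passing to a subgroup. If
$H\unlhd G$, then $\cd G\leq\cd H+\cd(G/H)$.
\item[(D2)] (Serre) If $G$ is torsion-free and $H$ has finite index in $G$, then
$\cd G=\cd H$.
\item[(D3)] (Eilenberg--Ganea, Stallings--Swan) Groups with $\cd G\leq1$ are free.
One has $\gd G=\cd G$ if $\cd G\neq2$, and $\gd G\leq\cd G+1$ in all cases.
\end{enumerate}
As in \cite{JT}, part (2) of the Main Theorem follows from part (1) by a general
co-induction theorem of L\"uck.

\begin{thm}[{\cite[Thm.~2.4]{Luck}}]\label{thm-index}
If $H$ has finite index in $G$, then $\gdvc G\leq[G:H]\cdot\gdvc H$.
\end{thm}

\subsection{Constructing a model from Weyl groups}
The next lemma is a special case of \cite[Cor.~2.10]{LW}. We include the short proof.

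\begin{lem}\label{lem-model}
Let $G$ be a torsion-free group in which every infinite virtually cyclic subgroup
lies in exactly one maximal cyclic subgroup. Suppose that $\gd G\leq d+1$, and that
every maximal infinite cyclic subgroup $C$ satisfies
\[
\gd N_G(C)\leq d\qquad\text{and}\qquad \gd\bigl(N_G(C)/C\bigr)\leq d+1 .
\]
Then $\gdvc G\leq d+1$.
\end{lem}

\begin{proof}
Let $C$ run over representatives of the conjugacy classes of maximal infinite cyclic
subgroups, and put $N=N_G(C)$ and $W=N/C$. Choose $EG$, $EN$ and $EW$ of least
dimension. Since $N$ acts freely on $EN$, there are cellular $N$-maps from $EN$ to
the contractible complexes $EG$ and $EW$. Let $X$ be the double mapping cylinder of
\[
EG\longleftarrow\coprod_C G\times_N EN\longrightarrow\coprod_C G\times_N EW .
\]
Then $\dim X\leq d+1$. The right-hand map is a non-equivariant homotopy equivalence,
so $X\simeq EG$ is contractible. The right-hand space consists of one copy of some
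$EW$ for each maximal infinite cyclic subgroup of $G$, and that subgroup is the
stabilizer of every point of the copy. Elsewhere the action is free. Hence the fixed
set of a subgroup $H\neq1$ is a single contractible copy if $H$ is virtually cyclic,
and is empty otherwise.
\end{proof}

\section{Mapping Class Groups}\label{sec-mcg}

We need three standard facts.
\begin{enumerate}
\item[(M1)] If $\partial S=\emptyset$, then $\mcg\to\Out(\pi_1S)$ is injective
\cite[Thms.~8.1 and 8.8]{FM}.
\item[(M2)] (Serre) If $\partial S=\emptyset$, then $\mcgm$ is torsion-free
\cite[Cor.~1.5]{Ivanov}.
\item[(M3)] If $S'$ is obtained by gluing a twice-punctured disc to each boundary
component of $S$, then extension by the identity embeds $\mcg$ in $\Gamma(S')$
\cite[Thm.~3.18]{FM}.
\end{enumerate}
In \S\ref{sec-lattices} and \S\ref{sec-detect} we assume that $\partial S=\emptyset$
and put $\pi=\pi_1S$.

\subsection{Integral representations}\label{sec-lattices}
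Let $I$ be the augmentation ideal of $\q\pi$, and let $[\q\pi,\q\pi]$ be the linear
span of the elements $ab-ba$. For $k\geq1$ put
\[
V_k=\q\pi\big/\bigl(I^k+[\q\pi,\q\pi]\bigr).
\]
Let $\Lambda\subset\q\pi$ be the unital subring generated by the elements
$u_\gamma=(\gamma-1)/m$ for $\gamma\in\pi$. It contains $\pi$. Let $L_k$ be its image
in $V_k$. The group $\Aut(\pi)$ acts on $\Lambda$ and on $V_k$, and inner
automorphisms act trivially on $V_k$. Thus $\Out(\pi)$ acts on $L_k$.

\begin{lem}\label{lem-lattice}
The group $L_k$ is free abelian of finite rank. An automorphism of $\pi$ that acts
trivially on $H_1(\pi;\z/m)$ acts trivially on $L_k/mL_k$.
\end{lem}

\begin{proof}
Both claims follow from the identity
\[
u_{\gamma\delta}=u_\gamma+u_\delta+m\,u_\gamma u_\delta .
\]
First, it shows that the ring $\Lambda$ is generated by the $u_\gamma$ with $\gamma$
in a finite symmetric generating set of $\pi$. These lie in $I$, so only finitely
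many monomials in them survive in $V_k$. Hence $L_k$ is a finitely generated subgroup
of a rational vector space.

Second, it shows that $\gamma\mapsto u_\gamma$ is a homomorphism from $\pi$ to the
additive group of $\Lambda/m\Lambda$. This homomorphism factors through
$H_1(\pi;\z/m)$. So an automorphism as in the statement fixes the generators of the
ring $\Lambda/m\Lambda$. It therefore acts trivially on this ring and on its additive
quotient $L_k/mL_k$.
\end{proof}

\subsection{Detecting mapping classes}\label{sec-detect}
Let $\oo\subset\rr(t)$ be the ring of rational functions with no pole at $0$ or $1$.
A matrix over $\oo$ is invertible exactly when its values at $0$ and $1$ are. We
identify $\PGL_2(\rr)$ with the isometry group of $\hh$, and write $1$ for the
identity matrix.

\begin{lem}\label{lem-path}
There is a homomorphism $h\colon\pi\to\GL_2(\oo)$ whose value $h_0$ at $t=0$ is
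trivial and whose value $h_1$ at $t=1$ lifts the holonomy of a complete hyperbolic
metric of finite area on $S$.
\end{lem}

\begin{proof}
If $S$ has punctures, then $\pi$ is free. Choose any such metric, lift the holonomies
of the elements $x_i$ of a basis to matrices $A_i$, and set $h(x_i)=(1-t)1+tA_i$.

Suppose that $S$ is closed of genus $g$. View it as the double of a hyperbolic sphere
$P$ with $g+1$ holes and geodesic boundary. Let $x_0,\dots,x_g\in\pi_1P$ be boundary
loops with $x_0x_1\cdots x_g=1$, regarded as isometries of $\hh$, and let $r_i$ be
the reflection in the axis of $x_i$. The $x_i$ and $r_i$ generate the group of the
orbifold $P$ with mirrored boundary, and $\pi$ is its orientation-preserving
subgroup. Put $y_i=r_0r_i$. The other half of $S$ has boundary loops
$r_0x_ir_0=y_ix_iy_i^{-1}$, and van Kampen's theorem gives
\[
\pi=\Bigl\langle x_0,\dots,x_g,\,y_1,\dots,y_g\Bigm|
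x_0x_1\cdots x_g,\ \ x_0\prod_{i=1}^g y_ix_iy_i^{-1}\Bigr\rangle .
\]
Lift the $x_i$ to matrices $A_i\in\SL_2(\rr)$ with $A_0A_1\cdots A_g=1$. Each $A_i$
has distinct real eigenvalues, and $r_i$ is represented by the matrix
$\operatorname{diag}(1,-1)$ in an eigenbasis of $A_i$. That matrix has the form
$a_i1+b_iA_i$ with $a_i,b_i\in\rr$. Define elements of $\GL_2(\oo)$ by
\begin{align*}
X_i&=(1-t)1+tA_i\quad(1\leq i\leq g),\qquad X_0=(X_1\cdots X_g)^{-1},\\
R_i&=(1-t)1+t(a_i1+b_iX_i)\quad(0\leq i\leq g),
\end{align*}
and set $h(x_i)=X_i$ and $h(y_i)=R_0R_i$. The first relator maps to $1$. Since $R_i$
commutes with $X_i$, the second maps to
\[
X_0\,R_0(X_1\cdots X_g)R_0^{-1}=X_0R_0X_0^{-1}R_0^{-1}=1 .
\]
The matrices $X_i$ and $R_i$ equal $1$ at $t=0$, and represent $x_i$ and $r_i$ at
$t=1$.
\end{proof}

\begin{lem}\label{lem-detect}
An element of $\Out(\pi)$ that acts trivially on every $L_k$ has finite order.
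\end{lem}

\begin{proof}
Let $\phi\in\Aut(\pi)$ represent it. Extend $h$ to a homomorphism of algebras
$\q\pi\to M_2(\oo)$. Since $h_0$ is trivial, $h$ maps $I$ into $tM_2(\oo)$, and hence
$I^k$ into $t^kM_2(\oo)$. So the linear map $\tr h\colon\q\pi\to\oo/t^k\oo$ factors
through $V_k$. As $L_k$ contains the image of $\pi$, for every $\gamma\in\pi$ we get
\[
\tr h(\phi(\gamma))-\tr h(\gamma)\in\bigcap_{k\geq1}t^k\oo=0 .
\]
Setting $t=1$ shows that $h_1\circ\phi$ and $h_1$ have the same character. They are
irreducible, because a lattice fixes no point of $\partial\hh$. Irreducible real
representations with the same character are conjugate \cite[XVII, Cor.~3.8]{Lang}.
Thus $\phi$ is induced by an isometry of $\hh$ that normalizes the holonomy group,
and its class in $\Out(\pi)$ comes from an isometry of $S$. The isometry group of a
hyperbolic surface of finite area is finite.
\end{proof}

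\subsection{Proof of Proposition \ref{prop-A}}
Suppose first that $\partial S=\emptyset$, and let $1\neq f\in\mcgm$. By (M1) and
(M2), $f$ has infinite order in $\Out(\pi)$. By Lemma \ref{lem-detect} it acts
nontrivially on some $L_k$. By Lemma \ref{lem-lattice}, the action on $L_k$ is a
homomorphism $\mcgm\to\GL_n(\z,m)$, where $n$ is the rank of $L_k$.

If $\partial S\neq\emptyset$, take $S'$ as in (M3). The group $H_1(S';\z/m)$ is
generated by classes carried by $S$ and classes carried by the added discs, so
$\mcgm$ embeds in $\Gamma_m(S')$. Being residually of level $m$ passes to subgroups.
\qed

\section{Normalizers of Cyclic Subgroups}\label{sec-norm}

\subsection{Integer matrices}
We use two classical facts.
\begin{enumerate}
\item[(L1)] The group $\GL_n(\z,m)$ is torsion-free (Minkowski). It therefore acts
freely and properly on the contractible manifold of positive definite quadratic
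forms on $\rr^n$, and so has finite cohomological dimension.
\item[(L2)] An abelian subgroup of $\GL_n(\z)$ is finitely generated (Mal'cev).
Indeed, it is discrete in the group of units of the real algebra that it spans, which
is an abelian Lie group with finitely many components.
\end{enumerate}

\begin{lem}\label{lem-conj}
Let $H$ be a subgroup of $\GL_n(\z,m)$, with centre $Z(H)$.
\begin{enumerate}
\item[(a)] If $x,y\in H$ and $y$ commutes with $x^k$ for some $k\neq0$, then $y$
commutes with $x$.
\item[(b)] The group $H/Z(H)$ has finite cohomological dimension.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V\subseteq M_n(\q)$ be a linear subspace, and put $L=V\cap M_n(\z)$. If
$x\in\GL_n(\z,m)$ preserves $V$ under conjugation and $v\in L$, then
\[
xvx^{-1}-v\in V\cap mM_n(\z)=mL .
\]
So conjugation by $x$ on $V$ is given, in a basis of $L$, by an element of
$\GL_r(\z,m)$, where $r=\dim V$.

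For (a), let $V$ be the space of matrices that commute with $x^k$. Conjugation by $x$
has finite order on $V$, so it is trivial by (L1). For (b), let $V$ be the span of
$H$. The kernel of the conjugation action of $H$ on $V$ is $Z(H)$. So $H/Z(H)$ embeds
in $\GL_r(\z,m)$, and (L1) applies.
\end{proof}

\subsection{Maximal cyclic subgroups and their Weyl groups}
In this subsection $G$ is residually of level $m$. Then $G$ is torsion-free by (L1).
Moreover, for $x,y\in G$ and $k\neq0$,
\begin{equation}\label{eq-commute}
[x^k,y]=1\quad\Longrightarrow\quad[x,y]=1,
\end{equation}
because by Lemma \ref{lem-conj}(a) every homomorphism $G\to\GL_n(\z,m)$ kills
$[x,y]$.

\begin{prop}\label{prop-max}
Every infinite virtually cyclic subgroup of $G$ lies in exactly one maximal cyclic
subgroup $C$. Moreover, $C$ is central in $N_G(C)$, and $N_G(C)/C$ is torsion-free.
\end{prop}

\begin{proof}
Take $f\neq1$ in the given subgroup and put
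\[
C=\{x\in G\mid x^k\in\langle f\rangle\text{ for some }k\geq1\}.
\]
Any two nontrivial elements of $C$ have a common nontrivial power, so they commute by
\eqref{eq-commute}. Hence $C$ is a torsion-free abelian group of rank one. Choose
$\rho\colon G\to\GL_n(\z,m)$ with $\rho(f)\neq1$. Then $\rho(f)$ has infinite order,
so $\rho$ is injective on $C$. By (L2), $C$ is finitely generated, and hence cyclic.
It contains every virtually cyclic subgroup that contains $f$, which proves the first
claim.

If $x\in N_G(C)$, then $x^2$ centralizes $C\cong\z$, and by \eqref{eq-commute} so
does $x$. Finally, an element with a positive power in $C$ lies in $C$ by definition,
so $N_G(C)/C$ is torsion-free.
\end{proof}

\begin{prop}\label{prop-weyl}
Suppose that $\cd G=d<\infty$, and let $C$ be a maximal infinite cyclic subgroup of
$G$. Then $\cd\bigl(N_G(C)/C\bigr)\leq d-1$.
\end{prop}

\begin{proof}
Put $C=\langle f\rangle$, $N=N_G(C)$ and $W=N/C$.

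\textbf{Step 1.} \emph{The dimension $\cd W$ is finite.} Choose
$\rho\colon N\to\GL_n(\z,m)$ with $\rho(f)\neq1$. Let $H=\rho(N)$ and
$A=\rho^{-1}(Z(H))$. Since $C$ is central in $N$, we have $C\subseteq A$ and an exact
sequence
\[
1\longrightarrow A/C\longrightarrow W\longrightarrow H/Z(H)\longrightarrow1 .
\]
The group $Z(H)$ is free abelian of finite rank by (L1) and (L2), and it contains
$\rho(f)\neq1$. So there is a homomorphism $\tau\colon A\to\z$ with $\tau(f)\neq0$.
Its kernel meets $C$ trivially, and $C\ker\tau$ has finite index in $A$. Thus
$\ker\tau$ embeds with finite index in $A/C$, which is torsion-free by Proposition
\ref{prop-max}. By (D2), $\cd(A/C)=\cd(\ker\tau)\leq d$. Now Lemma \ref{lem-conj}(b)
and (D1) give $\cd W<\infty$.

\textbf{Step 2.} \emph{The bound.} Let $e=\cd W$, and choose a $W$-module $M$ with
$H^e(W;M)\neq0$. Consider the Lyndon--Hochschild--Serre spectral sequence of the
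central extension $1\to C\to N\to W\to1$ with coefficients in $M$. We have
$E_2^{p,0}\cong E_2^{p,1}\cong H^p(W;M)$, and all other rows vanish. The terms with
$p>e$ are zero, so
\[
H^{e+1}(N;M)\cong E_2^{e,1}\cong H^e(W;M)\neq0 .
\]
Therefore $e+1\leq\cd N\leq d$.
\end{proof}

\section{Geometric Dimension for the Virtually Cyclic Family}\label{sec-dim}

\subsection{Proof of Theorem \ref{thm-B}}
Let $d=\cd G$. By Proposition \ref{prop-max}, it suffices to check the three
inequalities in Lemma \ref{lem-model}. Let $C$ be a maximal infinite cyclic subgroup,
$N=N_G(C)$ and $W=N/C$. By (D3) and Proposition \ref{prop-weyl}, $\gd G\leq d+1$ and
$\gd W\leq d$. If $d\neq2$, then $\gd N\leq\gd G=d$. If $d=2$, then $\cd W\leq1$, so
$W$ is free. In that case $N\cong\z\times W$, and again $\gd N\leq d$.
\qed

\subsection{Proof of the Main Theorem}
By Proposition \ref{prop-A}, $\mcgm$ is residually of level $m$, and in particular
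torsion-free. It has finite index in $\mcg$, so $\cd\mcgm=\vcd\mcg$, which is finite
\cite{Harer}. Theorem \ref{thm-B} gives (1), and Theorem \ref{thm-index} then gives
(2).

For sharpness, let $S$ be the once-punctured torus. Then $\mcg=\SL_2(\z)$ has
$\vcd\mcg=1$, and $\mcgm$ is a nonabelian free group of finite rank. A model for
$\evc\,\mcgm$ of dimension at most one would be a tree in which every element of
$\mcgm$ fixes a vertex. By \cite[I.6.5]{Serre} the finitely generated group $\mcgm$
would then fix a vertex, which is impossible as it is not virtually cyclic. Hence
$\gdvc\mcgm=2=\vcd\mcg+1$.
\qed

\begin{rem}
Lemmas \ref{lem-lattice} and \ref{lem-detect} apply to all outer automorphisms of
$\pi$, and every free group $F_r$ with $r\geq2$ occurs as $\pi$. The level $3$
congruence subgroup $\mathrm{IA}_r(3)$ of $\Out(F_r)$ is torsion-free, so it too is
residually of level $3$. Its cohomological dimension is $2r-3$ \cite{CV}. Theorem
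\ref{thm-B} therefore also recovers the bound $\gdvc\mathrm{IA}_r(3)\leq2r-2$, which
Guerch, Hughes and S\'anchez Salda\~na \cite{GHS} obtained from a structure theorem
for centralizers.
\end{rem}

\end{document}
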